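\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\F{\mathbb{F}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A coset view on elation KM-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the classification, due to De Boeck and Van de Voorde, of the elation KM-arcs of type $q/4$ in $\PG(2,q)$. The affine part of such an arc consists of four cosets of one additive group. Adding these cosets shows that the arc is a translation KM-arc, and a $2\times2$ determinant over $\F_2$ then gives its normal form.

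We also give short verifications of the constructions of elation KM-arcs of types $q/8$ and $q/16$ by the same authors.
\end{abstract}

\paragraph*{Keywords:} KM-arc, elation arc, translation arc, set of even type
\paragraph*{MSC 2020 codes:} 51E20, 51E21

\section{Introduction and definitions}

Korchm\'aros and Mazzocca \cite{km} introduced the following point sets, which include the hyperovals as the case $t=2$.

\begin{definition}
A set of $q+t$ points of $\PG(2,q)$ whose intersection sizes with lines are $0$, $2$ and $t$ is a \emph{KM-arc of type $t$}. An \emph{$i$-secant} is a line meeting the set in exactly $i$ points.
\end{definition}

The next theorem is the only result on KM-arcs that our proofs assume. It is needed already for the definition of an elation KM-arc.

\begin{theorem}[{\cite[Proposition 2.1]{km}, \cite[Theorem 2.5]{gw}}]\label{basic}
For a KM-arc of type $t$ in $\PG(2,q)$ with $2<t<q$, the order $q$ is even, $t$ divides $q$, and the $t$-secants are $q/t+1$ lines through one point, called the \emph{$t$-nucleus}.
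\end{theorem}

From now on $q=2^h$, and $\Tr$ is the trace from $\F_q$ to $\F_2$. Recall that the $\F_2$-linear maps $\F_q\to\F_2$ are exactly the maps $z\mapsto\Tr(\nu z)$, one for each $\nu\in\F_q$ \cite[Theorem 2.24]{lidl}.

\begin{definition}[\cite{km,dv}]
Let $\A$ be a KM-arc of type $t$, let $\ell_\infty$ be a line, and let $E$ be the group of elations with axis $\ell_\infty$ that stabilise $\A$. We call $\A$ a \emph{translation KM-arc} with translation line $\ell_\infty$ if $E$ is transitive on $\A\setminus\ell_\infty$. We call $\A$ an \emph{elation KM-arc} with elation line $\ell_\infty$ if either $t>2$ and, for each $t$-secant $\ell\neq\ell_\infty$, the points of $\A\cap\ell$ lie in one $E$-orbit, or $t=2$ and $E$ is non-trivial.
\end{definition}

In \cite{wij}, De Boeck and Van de Voorde constructed a family $\A_{\alpha,\beta,a,b}$ of KM-arcs of type $q/4$ that contains all translation KM-arcs of this type. Another classification of these translation KM-arcs, by means of clubs, is \cite[Theorem 6.9]{clubs}. In \cite[Theorem 3.12]{dv} it was shown that every \emph{elation} KM-arc of type $q/4$ is $\PGL$-equivalent to some $\A_{1/\beta^2,\beta,0,0}$, and is a translation KM-arc. The proof there, the only one known to us, analyses the mutual position of five multiples of an additive subgroup $S$ of $\F_q$. An exceptional configuration over $\F_8$ survives this analysis and is removed by a calculation in eight cases. The translation property is then obtained from \cite[Theorem 4.9]{wij}.

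We prove the translation property first, by taking one sum in $\F_q/S$. No exceptional configuration appears, and nothing from \cite{wij} or \cite{dv} is assumed. Summing over the lines of a parallel class is also the idea behind the power sum identities of G\'acs and Weiner \cite{gw} and of Abdukhalikov and Ho \cite{ah}. The difference here is that we sum the cosets modulo $S$ instead of the points.

The paper is arranged as follows. Section \ref{cosets} describes an elation KM-arc by cosets, and Section \ref{q4} proves the classification (Theorem \ref{main}). Sections \ref{q8} and \ref{q16}, which the classification does not use, verify the two constructions of \cite{dv}. We do not revisit the equivalence questions for those two families.

\section{Elation KM-arcs: a description by cosets}\label{cosets}

We take $\ell_\infty:X=0$ and $N=(0,0,1)$, and write $(x,z)$ for the affine point $(1,x,z)$. The elations with axis $\ell_\infty$ are the translations of $\F_q^2$. The affine lines through $N$ are the \emph{vertical} lines, on which $x$ is constant. Every line missing $N$ has an equation $z=mx+c$ and meets $\ell_\infty$ in $(0,1,m)$.

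Let $\A$ be an elation KM-arc of type $t$. Its elation line is the axis of a non-trivial elation stabilising $\A$. If $t>2$, this elation fixes the $t$-nucleus, which therefore lies on the axis. So we may choose coordinates such that the elation line is $\ell_\infty$, and $N$ is the $t$-nucleus (if $t>2$) or the centre of this elation (if $t=2$).

The first assertion below is contained in \cite[Theorem 1.4, Lemmas 2.1 and 2.2]{dv}. We prove it along with the second.

\begin{lemma}\label{pairs}
Let $\A$ be an elation KM-arc of type $t$, $2\leq t<q$, in such coordinates. Then $N\notin\A$ and
\[
\A\setminus\ell_\infty=\bigcup_{i=1}^{q/t}\ \{x_i\}\times(z_i+S)\;,
\]
where $S$ is an additive subgroup of $\F_q$ of order $t$ and the $x_i$ are distinct. For each $m\in\F_q$, the cosets
\[
z_i+mx_i+S,\qquad i=1,\dots,q/t,
\]
are all different if $(0,1,m)\in\A$, and coincide in pairs otherwise.
\end{lemma}
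\begin{proof}
Let $t>2$. If a point of $\A$ is on $j$ of the $t$-secants, counting the other points of $\A$ gives $q+t-1=(q+1)+j(t-2)$, so $j=1$. Hence $N\notin\A$, and every line joining $N$ to a point of $\A$ is a $t$-secant. Let $S$ be the group of all $s$ for which $(x,z)\mapsto(x,z+s)$ stabilises $\A$. By definition, $\A$ meets each vertical $t$-secant in one orbit of $S$. If $t=2$, the given elation is $(x,z)\mapsto(x,z+s)$ with $s\neq 0$, and the same holds for $S=\{0,s\}$. Again $N\notin\A$, since $N$ is collinear with any affine point of $\A$ and its image.

In both cases $\ell_\infty$ has $t$ or $0$ points of $\A$, so the affine part is a union of $n$ sets $\{x_i\}\times(z_i+S)$, with $n=q/t$ or $n=q/t+1$ respectively.

The line $z=mx+c$ misses $N$, so it has $0$ or $2$ points of $\A$. It has one affine point of $\A$ for each $i$ with $c\in z_i+mx_i+S$. Thus every $c\in\F_q$ lies in exactly one of these $n$ cosets if $(0,1,m)\in\A$, and in none or two of them otherwise. Finally, if $\ell_\infty$ missed $\A$, the cosets would coincide in pairs, whereas $n=q/t+1$ is odd. So $n=q/t$.
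\end{proof}

\section{The classification for type $q/4$}\label{q4}

Let $q\geq8$. For $\beta\in\F_q\setminus\F_2$ put $\pi(z)=(\Tr(z),\Tr(\beta z))$. The set $\A_{1/\beta^2,\beta,0,0}$ of \cite[Theorem 3.1]{dv}, which we denote by $\A_\beta$, is
\begin{align*}
\A_\beta={}&\{(0,1,m)\mid\Tr(m)=\Tr(\beta^2m)=0\}\\
&\cup\{(0,z)\mid\pi(z)=(0,0)\}\cup\{(1,z)\mid\pi(z)=(1,0)\}\\
&\cup\{(\beta,z)\mid\pi(z)=(1,1)\}\cup\{(\beta+1,z)\mid\pi(z)=(0,1)\}\;.
\end{align*}

\begin{lemma}\label{sum}
If $t=q/4$ in Lemma \ref{pairs}, then $\A\setminus\ell_\infty$ is a coset of an additive subgroup of $\F_q^2$.
\end{lemma}
\begin{proof}
For every $m$, the four cosets $z_i+mx_i+S$ either coincide in pairs or are the four elements of $\F_q/S\cong\F_2^2$. Either way their sum is zero:
\[
(z_1+z_2+z_3+z_4)+m(x_1+x_2+x_3+x_4)\in S\qquad\text{for all }m\in\F_q\;.
\]
As $S\neq\F_q$, this forces $\sum x_i=0$ and $\sum z_i\in S$. So $\A\setminus\ell_\infty=(x_1,z_1)+G$, where $G$ is generated by $\{0\}\times S$, $(x_1+x_2,z_1+z_2)$ and $(x_1+x_3,z_1+z_3)$.
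\end{proof}

\begin{theorem}\label{main}
Every elation KM-arc $\A$ of type $q/4$ in $\PG(2,q)$, $q\geq8$, is a translation KM-arc with its elation line as translation line, and is $\PGL$-equivalent to $\A_\beta$ for some $\beta\in\F_q\setminus\F_2$.
\end{theorem}
\begin{proof}
The translations by the elements of the subgroup in Lemma \ref{sum} stabilise $\A$ and are transitive on $\A\setminus\ell_\infty$. This is the first statement.

For the second, we use projectivities fixing $\ell_\infty$ and $N$. By Lemma \ref{pairs}, $\A$ has a point $(0,1,m)$, and we move it to $(0,1,0)$ by $(x,z)\mapsto(x,z+mx)$. After a translation and a scaling of $x$, Lemma \ref{sum} shows that the affine part of $\A$ is
\[
\{0\}\times S\ \cup\ \{1\}\times(u+S)\ \cup\ \{\beta\}\times(v+S)\ \cup\ \{\beta+1\}\times(u+v+S)
\]
with $u,v\in\F_q$ and $\beta\in\F_q\setminus\F_2$. For $s\in S$, the line through $(0,0)$ and $(1,u+s)$ has no third point of $\A$, so $\beta(u+s)\notin v+S$. Hence $\beta u+v\notin S+\beta S$, and some map $z\mapsto\Tr(\nu z)$ vanishes on $S+\beta S$ but not at $\beta u+v$. After applying $(x,z)\mapsto(x,\nu z)$, we have
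\begin{equation}\label{normal}
\Tr(S)=\Tr(\beta S)=\{0\}\;,\qquad\Tr(\beta u)+\Tr(v)=1\;.
\end{equation}
Since $1$ and $\beta$ are $\F_2$-independent, $\pi$ maps onto $\F_2^2$. Its kernel contains $S$ and has order $q/4$, so it is $S$. Lemma \ref{pairs} now reads
\begin{equation}\label{basis}
(0,1,m)\in\A\iff\pi(u+m)\text{ and }\pi(v+\beta m)\text{ form a basis of }\F_2^2\;.
\end{equation}
For $m=0$ this gives $\Tr(u)\Tr(\beta v)+\Tr(\beta u)\Tr(v)=1$. The second product is zero by \eqref{normal}, so $\Tr(u)=\Tr(\beta v)=1$.

Renaming $(\beta+1,u+v)$ as $(\beta,v)$ preserves \eqref{normal}, and hence its consequences, and adds $\Tr(u)=1$ to $\Tr(\beta u)$. So we may assume that $\Tr(\beta u)=0$, and then $\Tr(v)=1$. Thus $\pi(u)=(1,0)$ and $\pi(v)=(1,1)$, which says that $\A$ and $\A_\beta$ have the same affine part. The determinant of the two vectors in \eqref{basis} is now
\begin{equation}\label{det}
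\begin{vmatrix}1+\Tr(m)&\Tr(\beta m)\\1+\Tr(\beta m)&1+\Tr(\beta^2m)\end{vmatrix}=(1+\Tr(m))(1+\Tr(\beta^2m))\;,
\end{equation}
so they also have the same points on $\ell_\infty$.
\end{proof}

\begin{remark}
The converse, known from \cite{wij}, can be read off from \eqref{det}. The matrix is never zero. So on the affine part of $\A_\beta$, which is a group of order $q$, the additive map $(x,z)\mapsto z+mx$ is bijective if $(0,1,m)\in\A_\beta$ and two-to-one otherwise. Hence $\A_\beta$ is a translation KM-arc of type $q/4$ for every $\beta\in\F_q\setminus\F_2$.
\end{remark}

\section{The family of type $q/8$}\label{q8}

For both constructions we need the usual counting argument.

\begin{lemma}\label{count}
Let $\A$ be a set of $q+t$ points, $2\leq t<q$, with $N\notin\A$. Suppose that lines through $N$ have $0$ or $t$ points of $\A$ and all other lines have at most two. Then $\A$ is a KM-arc of type $t$.
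\end{lemma}
\begin{proof}
For $P\in\A$, the $q$ points of $\A$ off the line $PN$ lie on distinct lines through $P$. So each of the $q$ lines through $P$ other than $PN$ is a $2$-secant.
\end{proof}

Following \cite{dv}, define $f=(f_1,f_2,f_3):\F_2^3\to\F_2^3$ by
\[
f(\lambda)=(\lambda_1+\lambda_2+\lambda_3+\lambda_2\lambda_3,\ \lambda_2+\lambda_3+\lambda_1\lambda_3,\ \lambda_3+\lambda_1\lambda_2)\;.
\]
The next identity appears in the proof of \cite[Theorem 4.4]{dv}, where it serves for triples with a point on $\ell_\infty$. We will see that it also settles the triples of affine points, so that no $3\times3$ determinant has to be expanded.

\begin{lemma}\label{identity}
If $\lambda\neq\lambda'$ in $\F_2^3$, then $\sum_{i=1}^3(\lambda_i+\lambda_i')(f_i(\lambda)+f_i(\lambda'))=1$.
\end{lemma}
\begin{proof}
Put $e=\lambda+\lambda'$. The quadratic terms of $f$ contribute the cyclic sum of $e_1(e_2e_3+\lambda_2e_3+\lambda_3e_2)$, which is $e_1e_2e_3$. The linear terms contribute $\sum_ie_i+\sum_{i<j}e_ie_j$. The total is $1+\prod_i(1+e_i)=1$.
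\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{dv}}]\label{eight}
Let $q\geq16$ and let $\alpha_1,\alpha_2,\alpha_3\in\F_q$ be $\F_2$-independent. Let $\A$ consist of the affine points $(\sum\lambda_i\alpha_i,z)$ with $\lambda\in\F_2^3$ and $\Tr(\alpha_iz)=f_i(\lambda)$ for all $i$, and the points $(0,1,m)$ with $\Tr(\alpha_i^2m)=0$ for all $i$. Then $\A$ is an elation KM-arc of type $q/8$ with elation line $\ell_\infty$.
\end{theorem}
\begin{proof}
The set $\A$ has $q/8$ points on each of nine lines through $N$. Fix $m$, and consider the additive map $\varphi(d)=\Tr(md^2)$ on the $\F_2$-span of the $\alpha_i$. If $(x,z)$ and $(x',z')$ are two points of $\A$ on a line of slope $m$, then Lemma \ref{identity} gives
\[
\varphi(x+x')=\Tr((x+x')(z+z'))=1\;.
\]
So $\varphi\neq0$, that is, $(0,1,m)\notin\A$. A third affine point $(x'',z'')$ of $\A$ on this line would give $0=\varphi(x+x')+\varphi(x'+x'')+\varphi(x''+x)=1$. Hence Lemma \ref{count} applies. The required elations are the maps $(x,z)\mapsto(x,z+s)$ with $\Tr(\alpha_is)=0$ for all $i$.
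\end{proof}

\section{The family of type $q/16$}\label{q16}

Call $(\alpha_1,\dots,\alpha_4)\in\F_q^4$ \emph{admissible} if its $\F_2$-span $B$ has order $16$ and $\alpha_i^2\in\alpha_4B$ for all $i$. The map $d\mapsto d(d+\alpha_4)$ is additive with kernel $\{0,\alpha_4\}$, so it then maps $B$ onto a subgroup $U$ of index $2$ in $\alpha_4B$.

\begin{theorem}[{\cite[Theorem 5.2]{dv}}]\label{sixteen}
Let $h>5$ and let $(\alpha_1,\dots,\alpha_4)$ be admissible. Let $\A$ consist of the affine points $(\sum\lambda_i\alpha_i,z)$ with $\lambda\in\F_2^4$, $\Tr(\alpha_iz)=f_i(\lambda_1,\lambda_2,\lambda_3)$ for $i\leq3$ and $\Tr(\alpha_4z)=0$, and the points $(0,1,m)$ for which $y\mapsto\Tr(my)$ vanishes on $U$ but not on $\alpha_4B$. Then $\A$ is an elation KM-arc of type $q/16$ with elation line $\ell_\infty$.
\end{theorem}
\begin{proof}
The set $\A$ has $q/16$ points on each of seventeen lines through $N$. Fix $m$, and put $\varphi(d)=\Tr(md(d+\alpha_4))$, an additive map on $B$. Let $(x,z)$ and $(x',z')$ be two points of $\A$ on a line of slope $m$, and let $d=x+x'$, so that $z+z'=md$.
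\begin{itemize}
\item[(a)] If $d\neq\alpha_4$, then $\varphi(d)=\Tr(d(z+z'))+\Tr(\alpha_4(z+z'))=1$ by Lemma \ref{identity}.
\item[(b)] If $d=\alpha_4$, then $\Tr(m\alpha_4\alpha_i)=\Tr(\alpha_i(z+z'))=0$ for all $i$. So $y\mapsto\Tr(my)$ vanishes on $\alpha_4B$, and in particular $\varphi=0$.
\end{itemize}
In both cases $(0,1,m)\notin\A$. Three affine points of $\A$ on the line would give three distinct differences with sum zero. Some of them fall under (a), so $\varphi\neq0$ and all three do. This contradicts the additivity of $\varphi$. Hence Lemma \ref{count} applies, and the elations are as in Theorem \ref{eight}.
\end{proof}

It remains to decide when this construction applies. The case analysis of \cite[Theorem 5.11]{dv} can be replaced by Ore's description \cite{ore} of the subspaces that are closed under squaring.

\begin{theorem}
An admissible tuple exists in $\F_{2^h}$ if and only if $h$ is divisible by $4$, $6$ or $7$.
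\end{theorem}
\begin{proof}
An independent tuple is admissible exactly when $\alpha_4^{-1}B$ is closed under the map $\sigma:x\mapsto x^2$. So we ask for a $4$-dimensional $\sigma$-invariant subspace containing $1$. By the normal basis theorem \cite[Theorem 2.35]{lidl}, $\F_q$ is isomorphic to $\F_2[X]/(X^h+1)$ as a module, with $X$ acting as $\sigma$. The invariant subspaces are therefore the kernels of $g(\sigma)$ for the divisors $g$ of $X^h+1$. Such a kernel has dimension $\deg g$, and contains $1$ exactly when $g(1)=0$. The quartics with $g(0)=1$ and $g(1)=0$ are
\[
(X+1)^4,\quad(X+1)^2(X^2+X+1),\quad(X+1)(X^3+X+1),\quad(X+1)(X^3+X^2+1)\;.
\]
They divide $X^h+1$ exactly when $4\mid h$, $6\mid h$, $7\mid h$ and $7\mid h$, respectively.
\end{proof}

\end{document}
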